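# $k$-Clustering of Arbitrary Flats in Linear Time, and a Helly Theorem for $k$ Centers

Claude

*Autonomous unpublished manuscript*

## Abstract

Given $n$ affine subspaces (flats) of dimension at most $j$ in $\mathbb R^d$, we seek $k$ points that minimize the $\ell_z$-norm of the distances from the flats to their nearest points. The cases $z=1,2,\infty$ are $k$-median, $k$-means and $k$-center. For general $k$, efficient approximation schemes were known for lines and for axis-parallel flats.

We give a randomized $(1+\varepsilon)$-approximation for **arbitrary** flats and every $z\in[1,\infty]$ that runs in time $f(j,k,\varepsilon)\cdot nd$. Nothing is assumed about the directions of the flats or the sizes of their coordinates. The algorithm also works in the multi-pass streaming and distributed models. It does not use a coreset: already for planes in $\mathbb R^3$ and $k=2$, a coreset may have to contain the entire input.

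The main tool merges many solutions, each of which ignores a few flats, into a single solution with the same number $k$ of centers. It also yields a Helly-type theorem. If every $h(d,k,\varepsilon)$ members of a finite family of compact convex sets can be pierced by $k$ points, then $k$ points pierce all the expanded sets $C+\varepsilon(C-C)$. For neighborhoods of flats of dimension at most $j$, the Helly number is independent of $d$.

# 1 Introduction

## 1.1 Background

A partly observed point is naturally represented by the flat of all its possible positions. A record with $j$ missing entries gives an axis-parallel flat of dimension $j$. A pixel in a camera image gives a line in space. In general, a point in $\mathbb R^d$ that is observed through $d-j$ independent linear measurements gives a $j$-dimensional flat of arbitrary direction. Clustering such data means placing $k$ centers close to the flats.

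Marom and Feldman [MF19] gave an approximation scheme for lines. They constructed a *coreset*, a small weighted subset of the input that approximates the cost of every choice of centers. They closed by proposing flats of dimension $j$ as the next case. This paper solves that case.

The difficulty is that flats satisfy no triangle inequality. In addition, their directions can differ at arbitrarily many scales. From $j=2$ on, these scales can be arranged so that each input flat dominates the cost of some solution.

## 1.2 Related Work

**Clustering flats.** Gao, Langberg and Schulman introduced the geometric model and proved a dimension-free Helly theorem for one center [GLS08]. They later treated $k$-center of lines for $k\le3$ [GLS10]. The coreset of [MF19] handles sums of distances to lines for every $k$.

For $j\ge2$ and general $k$, the known schemes require axis-parallel flats. They are due to Lee and Schulman [LS13] for $k$-center, and to Eiben et al. [EFG+21], Braverman et al. [BJKW21] and Cho and Oh [CO21] for $k$-means. Unless $\mathrm P=\mathrm{NP}$, no approximation algorithm can run in time polynomial in even one of $j$ and $k$ [LS13].

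| Input | Objective | Factor | Running time | Paper |
|---|---|---|---|---|
| lines | $k$-center, $k\le3$ | $2+\varepsilon$ | near-linear | [GLS10] |
| lines | $k$-median, $k$-means | $1+\varepsilon$ | $f(k,d,\varepsilon)\,n\log n$ | [MF19] |
| axis-parallel flats | $k$-center | $1+\varepsilon$ | $2^{\mathrm{poly}(jk/\varepsilon)}nd$ | [LS13] |
| axis-parallel flats | $k$-means | $1+\varepsilon$ | $2^{\mathrm{poly}(jk/\varepsilon)}n^2d$ | [EFG+21] |
| axis-parallel flats | $k$-means | $1+\varepsilon$ | $2^{\mathrm{poly}(jk/\varepsilon)}nd$ | [CO21] |
| **arbitrary flats** | **every $\ell_z$** | $1+\varepsilon$ | $f(j,k,\varepsilon)\,nd$ | **this paper** |

*Table 1: Clustering $n$ flats of dimension at most $j$ in $\mathbb R^d$.*

For arbitrary flats with $j\ge2$, we know of no earlier constant-factor algorithm with running time $f(j,k)\cdot\mathrm{poly}(n,d)$.

**Helly-type theorems.** Exact piercing by $k$ points has no Helly number in general, even for boxes [DG82]. Approximate Helly theorems were proved for planar axis-parallel crosses [GLS10], and by Langberg and Schulman for unions of *fat* convex sets [LS09]. The latter theorem approximates the whole intersection of the family. Ours concludes only that piercing points exist, but it needs no fatness.

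**Borrowed ideas.** We use the following ideas from earlier work.

- The reweighting is Clarkson's [Cla95], with the large update factor of Assadi, Karpov and Zhang [AKZ19].
- Our candidate centers extend the centroid set of [MF19], using a span argument in the style of [BHI02]. We analyze them by sample compression [LW86].
- The use of minimax for piercing follows Alon and Kleitman [AK92].
- Ramsey's theorem has been used to extract subsequences with separated scales in fixed dimension [BM14, BLN17, Por18]. Our argument has the same flavor but is dimension-free. Its two operations resemble Banach–Saks averaging and Richardson extrapolation.
- Our coreset lower bound is a dual form of Har-Peled's lower bound for covering points by two slabs [HP04].

## 1.3 Main Contribution

The central technical result is a merging theorem (Theorem 9). Take any list of solutions. It has a reweighting, with no weight above a constant times the uniform weight, and there is one set of $k$ centers with the following property. For every flat of dimension at most $j$, these centers are almost as close to the flat as nearly all of the reweighted solutions are. The constant is independent of the dimension and of the length of the list.

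From this theorem we derive:

1. A linear-time approximation scheme for $k$-median, $k$-means and $k$-center of arbitrary flats (Theorem 1).
2. Helly-type theorems for $k$ centers, for flats in any dimension and for unions of arbitrary compact convex sets (Theorem 2).
3. Streaming and distributed algorithms with polylogarithmic memory and communication (Theorem 3), although small coresets do not exist (Proposition 4).

Our function $f$ comes from Ramsey's theorem and is far larger than the bounds known for axis-parallel flats. We make no claim that the algorithm is practical.

# 2 Problem Statement

## 2.1 Preliminaries

- We write $[n]=\{1,\dots,n\}$, and $\operatorname{dist}$ denotes Euclidean distance.
- A *$j$-flat* is a nonempty affine subspace of $\mathbb R^d$ of dimension **at most** $j$. It is given by a point and an orthonormal basis of its direction space.
- A *solution* is a tuple $X=(x_1,\dots,x_k)$ of points, and $\operatorname{dist}(X,F)=\min_l\operatorname{dist}(x_l,F)$.
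- Running times are for a randomized real RAM with square roots, $z$-th powers and $z$-th roots.
- The notation $O(\cdot)$ hides factors that depend only on $j,k,\varepsilon$.

**Definition (cost).** For a finite set $L$ of flats, weights $w:L\to(0,\infty)$ and $z\in[1,\infty]$, let
$$\operatorname{cost}(L,X)=\big\|\,(w(F)\operatorname{dist}(X,F))_{F\in L}\,\big\|_z,\qquad \operatorname{opt}=\min_X\operatorname{cost}(L,X).$$
The minimum is attained, because for each assignment of flats to centers the cost is a norm of an affine function of $X$.

## 2.2 Problem Statement and Theoretical Result

The goal is to find a solution of cost at most $(1+\varepsilon)\operatorname{opt}$.

**Theorem 1 (clustering of flats).** Let $j\ge0$, $k\ge1$, $\varepsilon\in(0,1)$ and $z\in[1,\infty]$. For any $n$ weighted $j$-flats in $\mathbb R^d$, a solution of cost at most $(1+\varepsilon)\operatorname{opt}$ can be computed, with probability at least $9/10$, in time $f(j,k,\varepsilon)\cdot nd$. Here $f$ is at most a tower of exponentials of height $c\,3^j$ with $k/\varepsilon$ on top, for an absolute constant $c$.

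A set of points *pierces* a family if it meets every member.

**Theorem 2 (Helly theorem for $k$ centers).**

(a) For all $j,k$ and $\varepsilon>0$ there is $h_1$ such that the following holds in every dimension. Let $L$ be a finite set of $j$-flats with radii $r(F)\ge0$. Suppose that every subfamily of at most $h_1$ flats has a solution $X$ with $\operatorname{dist}(X,F)\le r(F)$ for all its members. Then some solution satisfies $\operatorname{dist}(X,F)\le(1+\varepsilon)r(F)$ for all $F\in L$.

(b) For all $d,k,p$ and $\varepsilon>0$ there is $h_2$ such that the following holds. Let $L$ be a finite family of subsets of $\mathbb R^d$, each a union of at most $p$ compact convex pieces. Suppose that every subfamily of at most $h_2$ members can be pierced by $k$ points. Then $k$ points pierce all of $L$ once each piece $C$ is replaced by $C+\varepsilon(C-C)$.

**Theorem 3 (streaming and distributed data).** The approximation of Theorem 1 can be computed in $O(\log n)$ passes over the input while storing $d\log^{O(1)}n$ numbers. For every fixed $\gamma\in(0,1)$, it can also be computed in $O(1/\gamma)$ passes while storing $O_\gamma(dn^\gamma)$ numbers. If the input is split among machines that communicate with a server, the same bounds hold for the number of rounds and the communication per machine.

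**Proposition 4 (no coreset).** Let $k=2$, $A\ge1$ and $n\ge1$. There is a set $L$ of $n$ unit-weight planes in $\mathbb R^3$ with the following property, for every $z$. If a reweighted subset $S\subseteq L$ satisfies $A^{-1}\operatorname{cost}(L,X)\le\operatorname{cost}(S,X)\le A\operatorname{cost}(L,X)$ for all $X$, then $S=L$.

# 3 Algorithms

We assume $\varepsilon\le1/4$ and prove the theorems with an absolute constant multiple of $\varepsilon$ in place of $\varepsilon$. Rescaling then gives the stated results. Set
$$b=\lfloor\varepsilon^{-2}\rfloor+1,\qquad D=b(j+1),\qquad h=b+D^2,\qquad \xi=\frac{\varepsilon}{D\,2^{D+1}},$$
$$\eta=\frac1{\lceil 8(j+2)/\varepsilon\rceil},\qquad q=\eta^{-4}.$$
Then $\eta\le1/16$ and $(1+4\eta)^{j+1}\le1+\varepsilon$.

**Overview of Algorithm 1.** The algorithm lists candidate centers for a sequence $S$ of flats. It restricts attention to the affine hull of a few flats and then cuts this space by hyperplanes. The word *choose* means that all possibilities are enumerated.

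The functions in Line 2 exist because $\dim W\le D-1$. Indeed, the vector from $x$ to its projection on $F$ is an affine function of $x\in W$, so its values span a linear space of dimension at most $D$. We take its coordinates in an orthonormal basis of that space, padded with zeros.

> **Algorithm 1: Centroid-Set$(S)$**
>
> 1. Choose $F_1,\dots,F_b\in S$, and let $W$ be the affine hull of their union.
> 2. For each $F\in S$ write $\operatorname{dist}(x,F)^2=\sum_{i=1}^Dg_{F,i}(x)^2$ on $W$, with each $g_{F,i}$ affine. Let $\mathcal G$ be the set of these functions. Each is computed only when it is chosen.
> 3. Set $Z:=W$. Zero or more times, choose $g\in\mathcal G$ that is nonconstant on $Z$ and set $Z:=Z\cap\{g=0\}$. Let $c$ be the point of $Z$ nearest to the origin.
> 4. Choose one of two options:
>    - Output $c$ and end this run.
>    - Choose $g\in\mathcal G$ that is nonconstant on $W$ and an integer $i$ with $|i|\le1/\xi$. Set $W:=W\cap\{g=i\xi g(c)\}$ and go to Line 3.
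>
> Return the outputs of all runs.

**Overview of Algorithm 2.** Given a distribution $\mu$ on $L$ with full support, the algorithm finds a solution that is near-optimal once a set $V$ of small $\mu$-measure is discarded. Define
$$\phi_X(F)=w(F)\operatorname{dist}(X,F)\,/\,\mu(F)^{1/z},$$
where $1/\infty=0$. Then $\operatorname{cost}(L,X)=\|\phi_X\|_{L_z(\mu)}$.

Let $Q_X(a)=\min\{y:\mu(\phi_X\le y)\ge a\}$, for $a\in(0,1]$, be the quantile function of $\phi_X$. Let $\widehat Q_X$ be the quantile function of $\phi_X$ under the empirical distribution of the sample $S'$ below. Finally, $\operatorname{trim}_\alpha(Q)$ denotes the $L_z$-norm of $Q$ on the interval $(0,1-\alpha)$.

> **Algorithm 2: Partial-Solution$(L,\mu,\delta)$**
>
> 1. Draw independent samples $S$ and $S'$, each of $s=\lceil c_0\delta^{-3}\rceil$ flats drawn i.i.d. from $\mu$. Here $c_0=c_0(j,k,\varepsilon)$ is sufficiently large.
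> 2. Find $X\in\text{Centroid-Set}(S)^k$ that minimizes $\operatorname{trim}_{2\delta}(\widehat Q_X)$.
> 3. Set $\tau:=\widehat Q_X(1-7\delta/\varepsilon)$ and $V:=\{F\in L:\phi_X(F)>\tau\}$.
> 4. Return $(X,V)$.

**Overview of Algorithm 3.** The algorithm builds new centers from old ones and does not look at the flats. Its basic operation is
$$\operatorname{ext}(x,v_1,v_2,v_3,v_4,o)=x+\frac{\langle o-x,\;v_3-v_4\rangle}{\langle v_1-v_2,\;v_3-v_4\rangle}\,(v_1-v_2),$$
which is defined to be $x$ when the denominator vanishes. It moves $x$ parallel to $v_1-v_2$ onto the hyperplane through $o$ with normal $v_3-v_4$.

Let $E(P)=\operatorname{ext}(P^6)$, so $P\subseteq E(P)$. Let $\Lambda_i(P)$ be the set of averages of $q$ points, with repetitions allowed, from the $i$-fold iterate $E^i(P)$.

> **Algorithm 3: Limit-Set$(P)$**
>
> 1. Repeat $j$ times: $P:=E(P)$.
> 2. Return all averages of $q$ points of $P$.

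The output is $\Lambda_j(P)$. Expanding the definition shows that it is the image of $P^{\,q6^j}$ under one fixed map $\Phi$.

**Overview of Algorithm 4.** The main algorithm calls Algorithm 2 repeatedly and raises the probability of each flat that is discarded. As a result, no flat is discarded often. It then merges the solutions with Algorithm 3. The parameter $\lambda\ge2$ controls the number of rounds, and $\Gamma=\Gamma(j,k,\varepsilon)$ is the constant of Theorem 9.

> **Algorithm 4: Flat-Clustering$(L,\lambda)$**
>
> 1. Set $T:=\lceil(\Gamma/\varepsilon)\log_\lambda(3n)\rceil$, $\delta:=\varepsilon/(8\lambda T)$, and $\omega(F):=1$ for all $F\in L$.
> 2. For $t=1,\dots,T$:
>    - Let $\mu$ be proportional to $\omega$, and set $(X_t,V_t):=\text{Partial-Solution}(L,\mu,\delta)$.
>    - Multiply $\omega(F)$ by $\lambda$ for every $F\in V_t$.
> 3. Let $P$ be the set of all centers of $X_1,\dots,X_T$.
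> 4. Return the solution of least cost in $\text{Limit-Set}(P)^k$.

# 4 Analysis

## 4.1 Algorithm 1: Centroid-Set

Each return to Line 3 lowers $\dim W$. So a run executes Lines 3–4 at most $D$ times, and it chooses at most $D$ functions each time. Its output is therefore determined by an $h$-tuple of members of $S$ together with one of $O(1)$ further choices. There are $O(|S|^h)$ runs, and each takes $O(d)$ time.

**Lemma 5.** For every nonempty $S$ and every $x\in\mathbb R^d$ there is $c\in\text{Centroid-Set}(S)$ such that
$$\operatorname{dist}(c,F)\le(1+\varepsilon)^2\operatorname{dist}(x,F)\qquad\text{for all }F\in S.$$

*Proof.* **Line 1.** Let $F_1\in S$ be a flat nearest to $x$, at distance $r_0$. Start with $W=F_1$, and let $x_W$ denote the projection of $x$ on $W$.

Suppose that some $F\in S$ has $\operatorname{dist}(x_W,F)>(1+\varepsilon)\operatorname{dist}(x,F)$. Let $W'$ be the affine hull of $W\cup F$. Projection on $W'$ is a contraction that fixes $F$, so $\operatorname{dist}(x_{W'},F)\le\operatorname{dist}(x,F)$. Hence $\|x_W-x_{W'}\|>\varepsilon r_0$, and by Pythagoras
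$$\|x-x_{W'}\|^2<\|x-x_W\|^2-\varepsilon^2r_0^2.$$
Replace $W$ by $W'$ and repeat. The squared distance starts at $r_0^2$, so there are at most $b-1$ such steps. At the end, $y=x_W$ satisfies $\operatorname{dist}(y,F)\le(1+\varepsilon)\operatorname{dist}(x,F)$ for all $F\in S$.

**Line 3.** We claim that for any $y\in W$, some choices give
$$|g(c)|\le2^D|g(y)|\qquad\text{for all }g\in\mathcal G.$$
Keep a point $y'\in Z$, initially $y$. Among the functions that are nonconstant on $Z$, choose one whose zero set in $Z$ is nearest to $y'$, and project $y'$ on this set. The length of this move is at most the distance from $y'$ to the zero set of any nonconstant $g$. So each $|g(y')|$ at most doubles. After fewer than $D$ moves all the functions are constant on $Z$, and then $g(c)=g(y')$. This proves the claim.

**Line 4.** Let $\hat g$ be $|g(y)|$ rounded up to an integer multiple of $\xi|g(c)|$. If $g(c)=0$, let $\hat g=|g(y)|$. By the claim, $\hat g\le(1+\frac{\varepsilon}{2D})|g(y)|$. The polyhedron
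$$\Pi=\{v\in W:|g(v)|\le\hat g\text{ for all }g\in\mathcal G\}$$
contains $y$. If $c\in\Pi$, output $c$.

Otherwise let $y''$ be the point where the segment from $y$ to $c$ leaves $\Pi$. Some constraint $g$ is tight at $y''$ and violated just beyond it. By convexity, $|g(c)|>\hat g=|g(y'')|$. Thus $g$ is nonconstant on $W$, and $g(y'')=i\xi g(c)$ for an integer $i$ with $|i|<1/\xi$. Choose this $g$ and $i$, and continue with $y''$ in place of $y$.

Over at most $D$ iterations, each $|g|$ grows by a factor of at most $(1+\frac\varepsilon{2D})^D\le1+\varepsilon$. By Line 2, the same bound holds for each distance. ∎

## 4.2 Algorithm 2: Partial-Solution

We first record the standard sample compression bound.

**Lemma 6.** Let $\mu$ be a distribution on a finite set $L$. Fix $\kappa$ rules, each of which maps $m$-tuples of members of $L$ to solutions. For every solution $X$, fix a set $\operatorname{Bad}(X)\subseteq L$. Let $\delta\in(0,1)$, and let $S$ consist of $s\ge c(\kappa,m)\,\delta^{-3}$ independent draws from $\mu$. Then the following holds with probability at least $1-\delta/2$. Every $X$ that a rule produces from entries of $S$, and that has $S\cap\operatorname{Bad}(X)=\emptyset$, satisfies $\mu(\operatorname{Bad}(X))\le\delta$.

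*Proof.* Fix a rule and $m$ positions in $S$, and condition on the entries at these positions. If $\mu(\operatorname{Bad}(X))>\delta$, the other entries all miss $\operatorname{Bad}(X)$ with probability at most $(1-\delta)^{s-m}$. So the failure probability is at most $\kappa s^m(1-\delta)^{s-m}$. Since $\delta\ge s^{-1/3}$, this is at most $\delta/2$ when $c(\kappa,m)$ is large enough. ∎

**Lemma 7.** Let $\delta\le\varepsilon/16$. With probability at least $1-\delta$, Algorithm 2 returns $(X,V)$ with
$$\mu(V)\le8\delta/\varepsilon\qquad\text{and}\qquad\operatorname{cost}(L\setminus V,X)\le(1+\varepsilon)^3\operatorname{opt}.$$
It runs in time $O(nd+s^{kh+2}d)$.

*Proof.* Let $X^{\mathrm{opt}}$ be an optimal solution, and put
$$\operatorname{Bad}(X)=\{F:\operatorname{dist}(X,F)>(1+\varepsilon)^2\operatorname{dist}(X^{\mathrm{opt}},F)\}.$$
Apply Lemma 5 to each center of $X^{\mathrm{opt}}$. This gives a candidate $Y$ in Line 2 with $S\cap\operatorname{Bad}(Y)=\emptyset$. By Lemma 6 with $m=kh$, we have $\mu(\operatorname{Bad}(Y))\le\delta$ with probability at least $1-\delta/2$. In that case
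$$Q_Y(a)\le(1+\varepsilon)^2Q_{X^{\mathrm{opt}}}(a+\delta)\qquad\text{for }0<a\le1-\delta.$$

The Dvoretzky–Kiefer–Wolfowitz inequality [Mas90] states that the empirical distribution function of $s$ independent draws is uniformly within $\delta$ of the true one, except with probability $2\exp(-2s\delta^2)$. There are $O(s^{kh})$ candidates, and they are independent of $S'$. So with probability at least $1-\delta/2$, this estimate holds for $\phi_{X'}$ for every candidate $X'$. It implies $\widehat Q_{X'}(a)\le Q_{X'}(a+\delta)$ and $Q_{X'}(a)\le\widehat Q_{X'}(a+\delta)$.

All these functions are nonnegative. Shifting the variable of integration gives
$$\operatorname{trim}_{3\delta}(Q_X)\le\operatorname{trim}_{2\delta}(\widehat Q_X)\le\operatorname{trim}_{2\delta}(\widehat Q_Y)\le\operatorname{trim}_{\delta}(Q_Y)\le(1+\varepsilon)^2\operatorname{opt}.$$

The empirical measure of $V$ is at most $7\delta/\varepsilon$, so $\mu(V)\le8\delta/\varepsilon$. Also $\tau\le Q_X(1-6\delta/\varepsilon)$. Hence $Q_X\ge\tau$ on the interval $(1-6\delta/\varepsilon,\,1-3\delta)$, whose length is at least $3\delta/\varepsilon$. For finite $z$ we obtain
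$$\operatorname{cost}(L\setminus V,X)^z\le\int_0^1\min(Q_X,\tau)^z\le\operatorname{trim}_{3\delta}(Q_X)^z+3\delta\tau^z\le(1+\varepsilon)\operatorname{trim}_{3\delta}(Q_X)^z.$$
For $z=\infty$, the cost is at most $\tau\le\operatorname{trim}_{3\delta}(Q_X)$. This proves the cost bound.

Sampling takes $O(n+s)$ time by the alias method. Each candidate is evaluated in $O(sd+s\log s)$ time, and $V$ is found in $O(nd)$ time. ∎

## 4.3 Algorithm 3: Limit-Set

We show that every long sequence of points has a subsequence with a *limit*. This is a point that is nearly as close to any $j$-flat as all but boundedly many points of the subsequence are.

The limit may be far from every point of the sequence. For example, take the points $(B^{-t},B^t)$ with $B$ large. Each coordinate axis is very close to many of them, so the limit must have a small first coordinate and a small second coordinate. Extrapolation produces such a point.

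For the induction, we index points by sets of integers. An *$r$-array* $x$ on a finite set $A\subset\mathbb Z$ assigns a point $x_J\in\mathbb R^d$ to every $r$-element set $J\subseteq A$. Let $P(x)$ be the set of these points. For $I\subseteq A$ and a flat $F$, put
$$\rho_x(I,F)=\max_{J\subseteq I,\ |J|=r}\operatorname{dist}(x_J,F).$$
We write $J<J'$ when every element of $J$ precedes every element of $J'$. Finally, set
$$G=(3/\eta)^j+1,\qquad R(i,r)=(2G+q)\,4^i\,r.$$

**Lemma 8 (limits).** For all $0\le i\le j$ and $r,m\ge1$ there is $N$, independent of $d$, with the following property. Let $x^1,\dots,x^k$ be $r$-arrays on a set of $N$ integers. Then there are a subset $M$ of size $m$ and points $c_l\in\Lambda_i(P(x^l))$ such that
$$\operatorname{dist}(c_l,F)\le(1+4\eta)^{i+1}\rho_{x^l}(I,F)$$
for every $l\in[k]$, every $i$-flat $F$, and every $I\subseteq M$ with $|I|\ge R(i,r)$.

It is essential that $R(i,r)$ does not depend on $m$.

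*Proof.* We use induction on $i$.

**A homogeneous set.** Call a $2r$-element set $K$ a *pair*. For a given array, put $y_K=x_J-x_{J'}$, where $J<J'$ are the two halves of $K$. Color each $4r$-element set, with halves $K<K'$, by recording three things for each of the $k$ arrays:

- (a) whether $\|y_{K'}\|\le\|y_K\|$;
- (b) the integer $\lfloor q\theta\rfloor$, where $\theta$ is the smaller of $\|y_K\|^2$ and $\|y_{K'}\|^2$ divided by the larger, and $0/0=0$;
- (c) whether $|\langle y_K,y_{K'}\rangle|\ge(1-\eta)\|y_K\|\,\|y_{K'}\|$.

There are at most $(4q+4)^k$ colors. By Ramsey's theorem, if $N$ is large enough then there is a homogeneous set $A$ of any prescribed size. Let $A'$ be $A$ without its first $qr$ and last $qr$ elements. We will choose $M\subseteq A'$. When $i=0$, any $m$ elements will do.

Consider one array $x$. If the answer to (a) is no, reverse the order of $A$ for this array only. This is harmless, because (b), (c), the set $A'$ and the conclusion of the lemma are unaffected by reversal. Now there is $\beta\in\{0,\frac1q,\dots,1\}$ such that
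$$\beta\|y_K\|^2\le\|y_{K'}\|^2\le(\beta+\tfrac1q)\|y_K\|^2\qquad\text{for all pairs }K<K'\text{ in }A.\tag{1}$$
Split the last $qr$ elements of $A$ into $q$ consecutive $r$-sets. Let $v_1,\dots,v_q$ be their points, in order, and let $\bar v$ be their average.

**Short and long pairs.** Consider an $i$-flat $F$ with direction space $U$, a set $I\subseteq A'$ with $|I|\ge R(i,r)$, and $\rho=\rho_x(I,F)$. Every pair $K\subseteq I$ satisfies $\operatorname{dist}(y_K,U)\le2\rho$. Call $K$ *short* if $\|y_K\|\le\rho/\eta$, and *long* otherwise. Then
$$K\text{ is long}\ \Longrightarrow\ \operatorname{dist}\big(y_K/\|y_K\|,\,U\big)\le2\eta.\tag{2}$$
We also claim that
$$K\text{ is short and precedes }qr\text{ elements of }I\ \Longrightarrow\ \operatorname{dist}(\bar v,F)\le(1+2\eta)\rho.\tag{3}$$
To see this, split those elements into $q$ consecutive $r$-sets, with points $a_1,\dots,a_q$ and average $\bar a$. Inequality (1) applies to the difference of any two of $a_1,\dots,a_q,v_1,\dots,v_q$. Therefore
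$$\begin{aligned}\|\bar a-\bar v\|^2&=\frac1{q^2}\Big(\sum_{t,t'}\|a_t-v_{t'}\|^2-\sum_{t<t'}\|a_t-a_{t'}\|^2-\sum_{t<t'}\|v_t-v_{t'}\|^2\Big)\\&\le\Big(\beta+\frac1q-\frac{q-1}{q}\,\beta\Big)\|y_K\|^2\le\frac2q\,\|y_K\|^2\le2\eta^2\rho^2.\end{aligned}$$
By convexity $\operatorname{dist}(\bar a,F)\le\rho$, and (3) follows.

Let $K_0$ be the first pair of $A$. We distinguish two cases. Which case applies depends only on the array, and not on $F$ or $I$.

**Case 1: $i=0$, or $y_{K_0}=0$, or the answer to (c) is no.** Take $c=\bar v\in\Lambda_0(P(x))\subseteq\Lambda_i(P(x))$. Split the first $2Gr$ elements of $I$ into $G$ consecutive pairs. By (3), it suffices to show that one of them is short.

If $i=0$, then $\|y_K\|\le2\rho$ for all of them. If $y_{K_0}=0$, then $y_K=0$ for all of them, by (1).

In the remaining situation, suppose that all $G$ pairs are long. By (c), the unit vectors $y_K/\|y_K\|$ have mutual distances greater than $\sqrt{2\eta}$. By (2), their projections on $U$ have mutual distances greater than $\sqrt{2\eta}-4\eta\ge\eta$. These projections lie in the unit ball of $U$. Comparing volumes shows that there are at most $(1+2/\eta)^j<G$ of them, a contradiction.

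**Case 2: otherwise.** Now $i\ge1$, and the unit vector $e=y_{K_0}/\|y_{K_0}\|$ satisfies
$$|\langle y_K,e\rangle|\ge(1-\eta)\|y_K\|\qquad\text{for all pairs }K>K_0\text{ in }A.\tag{4}$$

We first show that $\beta=0$. Take three $r$-sets $J_1<J_2<J_3$ after $K_0$, and project their points on the line spanned by $e$. One of the three projected distances is the sum of the other two. By (1) and (4), $\sqrt{\beta+1/q}\ge2(1-\eta)\sqrt\beta$. Hence $\beta+1/q\ge3\beta$. Since $\beta$ is a multiple of $1/q$, it is zero.

Put $o=v_q$. Then (1) gives
$$\|x_J-o\|\le\eta^2\|y_K\|\qquad\text{for every pair }K\text{ and }r\text{-set }J\text{ in }A'\text{ with }K<J.\tag{5}$$

Let $H$ be the hyperplane through $o$ orthogonal to $e$. Every $3r$-element subset of $A'$ splits uniquely into a pair $K$ and an $r$-set $J>K$. Define a $3r$-array $x'$ on $A'$ by
$$x'_{K\cup J}=x_J+\sigma y_K,\qquad\sigma=\frac{\langle o-x_J,e\rangle}{\langle y_K,e\rangle}.$$
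If the denominator vanishes, then $y_K=0$ by (4) and $x_J=o$ by (5), and we set $\sigma=0$. All points of $x'$ lie in $H\cap E(P(x))$. By (4) and (5),
$$|\sigma|\le2\eta^2,\qquad\|x'_{K\cup J}-x_J\|\le2\|x_J-o\|.\tag{6}$$

Apply the induction hypothesis on $A'$, with parameters $(i-1,3r,m)$, to all the new arrays simultaneously. Each array that fell into Case 1 is represented by an arbitrary dummy array. We obtain $M\subseteq A'$ and, for the present array, a point $c\in\Lambda_{i-1}(P(x'))\subseteq\Lambda_i(P(x))$. Write $\alpha=(1+4\eta)^i$ for the inductive factor.

Now let $I\subseteq M$, $F$ and $\rho$ be as above. Let $K_1$ be the first pair of $I$, and let $I'=I\setminus K_1$. Then $|I'|\ge R(i,r)-2r\ge R(i-1,3r)$.

*Suppose that $K_1$ is short.* By (5), $\|x_J-o\|\le\eta\rho$ for every $r$-set $J\subseteq I'$. Hence $\operatorname{dist}(o,F)\le(1+\eta)\rho$. By (6), also $\rho_{x'}(I',\{o\})\le3\eta\rho$. The induction hypothesis for the flat $\{o\}$ gives $\|c-o\|\le3\alpha\eta\rho$. Therefore $\operatorname{dist}(c,F)\le\alpha(1+4\eta)\rho$.

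*Suppose that $K_1$ is long.* Let $u$ be the projection of $e$ on $U$. By (2) and (4), $\|u\|\ge1-3\eta$. In particular $F'=F\cap H$ is nonempty, and it is an $(i-1)$-flat.

For $v\in H$, let $\pi$ be the projection of $v$ on $F$. The point $\pi+\langle v-\pi,e\rangle\,u/\|u\|^2$ lies in $F'$. Since $v-\pi$ is orthogonal to $U$, we have $\langle v-\pi,e\rangle^2\le(1-\|u\|^2)\|v-\pi\|^2$. Pythagoras now gives
$$\operatorname{dist}(v,F')\le\operatorname{dist}(v,F)/\|u\|.$$

By (6), $\rho_{x'}(I',F)\le\rho+2\eta^2\cdot2\rho$. Since $\eta\le1/16$, it follows that
$$\rho_{x'}(I',F')\le\frac{1+4\eta^2}{1-3\eta}\,\rho\le(1+4\eta)\rho.$$
The induction hypothesis for $F'$ gives $\operatorname{dist}(c,F)\le\operatorname{dist}(c,F')\le\alpha(1+4\eta)\rho$. ∎

Lemma 8 keeps only a very small part of a long sequence. However, its limit is determined by boundedly many points. This allows us to keep a constant fraction instead.

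**Theorem 9 (merging).** There is $\Gamma=\Gamma(j,k,\varepsilon)$ with the following property. Let $X_t=(x_{t,1},\dots,x_{t,k})$, for $t\in[T]$, be solutions in any dimension, and let $P$ be the set of their centers. Then there are points $c_1,\dots,c_k\in\Lambda_j(P)$ and a probability distribution $\nu$ on $[T]$ such that:

1. $\nu(t)\le\Gamma/T$ for every $t$.
2. For every $j$-flat $F$ and every $l\in[k]$,
$$\nu\{t:\operatorname{dist}(c_l,F)>(1+\varepsilon)\operatorname{dist}(x_{t,l},F)\}\le\varepsilon/k.$$

*Proof.* Put $m_0=kq6^j$, $R=R(j,1)$ and $m=m_0+\lceil kR/\varepsilon\rceil$. Let $N$ be given by Lemma 8 for the parameters $(j,1,m)$, and set $\Gamma=2^NN^{m_0}$.

Draw $t_1,\dots,t_N$ independently and uniformly from $[T]$. Apply Lemma 8 to the $1$-arrays $a\mapsto x_{t_a,l}$ on $[N]$. It provides a set $M\subseteq[N]$ of size $m$ and a list $\mathbf a\in[N]^{m_0}$ of the positions whose points are fed to $\Phi$ to produce $c_1,\dots,c_k$.

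There are at most $\Gamma$ possibilities for $(M,\mathbf a)$. So for one fixed choice, the event $\mathcal E$ that this choice satisfies the conclusion of Lemma 8 has probability at least $1/\Gamma$. By averaging, we can fix the values $t_a$ at the positions in $\mathbf a$ so that $\mathcal E$ still has probability at least $1/\Gamma$. This fixes $c_1,\dots,c_k$. The other draws remain independent and uniform.

Let $M'$ consist of the positions of $M$ that are not in $\mathbf a$, so $|M'|\ge kR/\varepsilon$. Define
$$\nu(t)=\frac1{|M'|}\sum_{a\in M'}\Pr[t_a=t\mid\mathcal E].$$
Each probability in the sum is at most $\Gamma/T$, which proves item 1.

Fix $F$, $l$ and an outcome in $\mathcal E$. Let $I$ be the set of $a\in M$ with $\operatorname{dist}(c_l,F)>(1+\varepsilon)\operatorname{dist}(x_{t_a,l},F)$. If $|I|\ge R$, then $I$ contradicts Lemma 8. So $I$ contains at most an $\varepsilon/k$ fraction of $M'$. Averaging over $\mathcal E$ proves item 2. ∎

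## 4.4 Algorithm 4: Flat-Clustering

*Proof of Theorem 1.* With probability at least $1-T\delta\ge9/10$, all $T$ calls to Algorithm 2 satisfy Lemma 7. Assume that they do.

In round $t$ we have $\mu(V_t)\le1/(\lambda T)$, so the sum of the values $\omega(F)$ grows by a factor of at most $1+1/T$. It therefore ends below $3n$. Consequently each flat belongs to at most $\log_\lambda(3n)\le\varepsilon T/\Gamma$ of the sets $V_t$.

Apply Theorem 9 to $X_1,\dots,X_T$, and let $X^*=(c_1,\dots,c_k)$. Fix $F\in L$. By item 1, the rounds with $F\in V_t$ have $\nu$-measure at most $\varepsilon$. By item 2 and a union bound over $l$, the rounds with $\operatorname{dist}(X^*,F)>(1+\varepsilon)\operatorname{dist}(X_t,F)$ also have measure at most $\varepsilon$. Hence
$$\operatorname{dist}(X^*,F)\le\frac{1+\varepsilon}{1-2\varepsilon}\sum_{t=1}^T\nu(t)\,\mathbf 1[F\notin V_t]\,\operatorname{dist}(X_t,F).$$
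Multiply by $w(F)$ and take the $\ell_z$-norm over $F$. By the triangle inequality and Lemma 7,
$$\operatorname{cost}(L,X^*)\le\frac{1+\varepsilon}{1-2\varepsilon}\sum_{t=1}^T\nu(t)\operatorname{cost}(L\setminus V_t,X_t)\le\frac{(1+\varepsilon)^4}{1-2\varepsilon}\operatorname{opt}.$$
Line 4 examines $X^*$, so the output is at least as good. The algorithm never needs to compute $\nu$ or a homogeneous set.

**Running time.** Take $\lambda=2n^{1/(3kh+6)}$. Then $T=O(1)$ and $s^{kh+2}=O(n)$. By Lemma 7, Line 2 takes $O(nd)$ time. Line 4 evaluates at most $(kT)^{kq6^j}=O(1)$ solutions, each in $O(nd)$ time.

It remains to bound $f$. The Ramsey number for coloring $u$-element sets with $\chi$ colors, with target size $m$, is at most a tower of height linear in $u$ with $m\chi$ on top [ER52]. Lemma 8 applies Ramsey's theorem once for each $u\in\{4,\,4\cdot3,\,\dots,\,4\cdot3^j\}$. The heights add up to a constant multiple of $3^j$, and all the other constants are absorbed by enlarging this multiple. ∎

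## 4.5 The Helly Theorem

*Proof of Theorem 2.* In part (a), set $p=1$ and identify each flat $F$ with the single convex piece $\{x:\operatorname{dist}(x,F)\le(1+\varepsilon)^2r(F)\}$. In part (b), set $j=d-1$. In both parts we may assume $\varepsilon<1/(p+1)$.

Let $\operatorname{Bad}(X)$ be the set of members that $X$ does not pierce, and put $\delta=\varepsilon/\Gamma$. The Helly number is the sample size $s$ of Lemma 6 for the rules described next.

**Every distribution $\mu$ on $L$ has a solution with $\mu(\operatorname{Bad}(X))\le\delta$.** Draw a sample $S$ of size $s$ from $\mu$. By Lemma 6, it suffices to pierce $S$ by a solution that one of boundedly many rules produces from boundedly many entries of $S$.

In part (a), apply Lemma 5 to each center of the solution that the hypothesis provides for $S$.

In part (b), take $k$ points that pierce $S$. For each member of $S$, assign one of its pieces to a point that lies in this piece. Replace each point by the lexicographically least point $v$ in the intersection of its assigned pieces. An unused point is replaced by a copy of a used one. The points lexicographically smaller than $v$ form a convex set. So by Helly's theorem, $v$ is already the least point in the intersection of at most $d$ of these pieces. The solution is thus determined by $kd$ entries of $S$ and one of at most $p^{kd}$ choices of pieces.

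**Merging.** Only finitely many different sets $\operatorname{Bad}(X)$ occur. By the minimax theorem for finite games, there is a distribution on solutions, with rational probabilities, under which each member is unpierced with probability at most $\delta$. Write it as the uniform distribution on a list $X_1,\dots,X_T$, and apply Theorem 9.

By item 1, each member is pierced by $X_t$ for a set of indices $t$ of $\nu$-measure at least $1-\varepsilon>p\varepsilon$. So it has a piece $C$ and an index $l$ with $\nu\{t:x_{t,l}\in C\}>\varepsilon/k$. By item 2,
$$\operatorname{dist}(c_l,F')\le(1+\varepsilon)\sup_{x\in C}\operatorname{dist}(x,F')\qquad\text{for every }j\text{-flat }F'.\tag{7}$$

In part (a), take $F'=F$. This gives $\operatorname{dist}(c_l,F)\le(1+\varepsilon)^3r(F)$.

In part (b), let $h_C$ be the support function of $C$. For a unit vector $u$, take $F'$ to be the hyperplane midway between the two supporting hyperplanes of $C$ orthogonal to $u$. Then (7) gives
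$$\langle u,c_l\rangle\le h_C(u)+\tfrac\varepsilon2\big(h_C(u)+h_C(-u)\big).$$
The right side is the support function of $C+\frac\varepsilon2(C-C)$. Since $u$ is arbitrary, this set contains $c_l$. ∎

## 4.6 Streaming Data Without a Coreset

*Proof of Theorem 3.* Use one pass to find $n$, and then run Algorithm 4. After round $t$, store only $X_t$, the threshold $\tau$, and the sum of $\omega$ that was used to normalize $\mu$. When a flat arrives, these data determine its membership in $V_1,V_2,\dots$ one after another, and hence its current value $\omega(F)$.

Each round takes one pass, which computes the sum of $\omega$ and draws $S$ and $S'$ with $2s$ independent weighted reservoirs. The candidates of Algorithm 2 are then enumerated one at a time. A final pass accumulates the costs of the $T^{O(1)}$ solutions in Line 4.

This uses $T+2$ passes and stores $O\big(d\,((\lambda T)^3+T^{O(1)})\big)$ numbers. The choices $\lambda=2$ and $\lambda=2n^{\gamma/3}$ give the two stated bounds.

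In the distributed model, each machine reports its sum of $\omega$. The server assigns each draw to a random machine, with probability proportional to these sums. It collects the samples and broadcasts the three stored items. At the end, each machine reports its own cost for every final candidate. ∎

*Proof of Proposition 4.* Let $B=16A^2$. For $t\in[n]$ define
$$F_t=\{x\in\mathbb R^3:x_3=B^{t-n}x_1+B^{-t}x_2\},\qquad X_t=\big((B^{n-t},0,0),\,(0,B^t,0)\big).$$
The normal vector $(B^{t-n},B^{-t},-1)$ has length between $1$ and $\sqrt3$, so
$$B^{-|i-t|}/\sqrt3\le\operatorname{dist}(X_i,F_t)\le B^{-|i-t|}.$$
Thus $1/\sqrt3\le\operatorname{cost}(L,X_i)\le2$ for every $i$. If $F_t\in S$, the query $X_t$ shows that its weight is at most $4A$. If some $F_i$ is missing from $S$, then
$$\operatorname{cost}(S,X_i)\le\frac{8A}{B-1}<\frac1{\sqrt3\,A}\le\frac{\operatorname{cost}(L,X_i)}{A},$$
a contradiction. ∎

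# 5 Conclusions and Future Work

For fixed $j$, $k$ and $\varepsilon$, arbitrary flats can be clustered in linear time in every dimension, although no small subset preserves the cost of all solutions. Theorem 2(a) shows that for $k$-center, a subset of constant size does approximately preserve the optimal value.

The main open question is quantitative. Can the running time be reduced to $2^{\mathrm{poly}(jk/\varepsilon)}nd$, as in the axis-parallel case? The true growth of the Helly numbers in Theorem 2 is also open, as is the number of passes needed with polylogarithmic memory.
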